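\documentclass[a4paper,11pt]{article}

\usepackage{latexsym}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}_2(\Q)}

\title{Hankel determinants of automatic sequences and the
undecidability of the irrationality exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\sl Abstract: No algorithm decides whether an automatic real number has
irrationality exponent $2$, or whether all Hankel determinants of an
automatic sequence of integers are non-zero. We prove this for lacunary
series supported on the integers $5^t$, $2\cdot5^t$ and $3\cdot 5^t$.}
\footnote{Math. Class: 11B85, 11J82, 11C20, 03D35. Keywords: automatic
sequence, Hankel determinant, irrationality exponent, recurrence matrix,
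undecidability}

\section{Introduction}

This paper shows that two problems about automatic sequences have no
algorithmic solution. One concerns determinants and the other rational
approximation.

Bacher \cite{Ba} evaluates the leading principal minors of several infinite
matrices with automatic entries, among them a Hankel matrix, by computing
$LU$ decompositions in his algebra of recurrence matrices. He also asks
how far such computations can be made algorithmic. The first thing to
know is whether an $LU$ decomposition exists at all, that is, whether all
these minors are non-zero. For the Hankel matrix of the Thue--Morse sequence
this is a theorem of Allouche, Peyri\`ere, Wen and Wen \cite{APWW}. Many
other sequences have been treated since, often by computer, see
\cite{FH} and the extensive recent study \cite{Han}.

The main reason for this activity is arithmetic. A real number is
{\it automatic} if its digits in some integer base form an automatic
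sequence, see \cite{AS}. An irrational automatic number is transcendental
\cite{AB} and has a finite irrationality exponent \cite{AC}. The question
of determining this exponent is raised in \cite{BKS}. Bugeaud \cite{Bu}
deduced from \cite{APWW} that it equals $2$ for the Thue--Morse number, and
Bugeaud, Han, Wen and Yao \cite{BHWY} extended his method to large families.
For solutions of homogeneous Mahler equations of order one, Badziahin
\cite{Bad} expresses the exponent in terms of a continued fraction. He
observes that finitely many convergents often suffice to compute it, once
it is known to exceed $2$. We show that, for automatic numbers, one cannot
decide whether it exceeds $2$. In contrast, the transcendence of values
of Mahler functions is decidable \cite{AF}.

The proof starts from a family of series whose Hankel determinants obey a
recursion by M\"obius maps in one variable. We obtain the recursion by
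sorting indices into residue classes, as in \cite{APWW}. We then simulate
a Turing machine with these maps. Undecidability for products of $2\times2$
matrices is not new: Quartz, Shevchenko, De Sterck and Liu \cite{QSDL}
recently proved that mortality is undecidable in dimension two. Our
recursion, however, cannot follow an arbitrary set of matrices. It offers
only binary choices between special maps, it makes every choice, and it
restarts at every step. We therefore need an orbit problem which is stable
under $p$-adic perturbations, and we construct one from scratch.
It uses two classical devices: tableaux of computations, and
denominators which betray a wrong branch, in the spirit of Conway
\cite{Co}.

Here is the plan of the paper.

Section \ref{sectMain} states the results.

Section \ref{sectHankel} computes the Hankel determinants and relates them
to the irrationality exponent.

Section \ref{sectorbit} constructs the orbit problem.

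Section \ref{sectcircuits} realises this problem by binary choices in such a
way that all unwanted choices are harmless.

Section \ref{sectproof} completes the proofs.

\section{Main results}\label{sectMain}

\subsection{A family of automatic numbers}

A {\it datum} is a periodic sequence $(a_t,b_t,c_t)_{t\in\Z}$ of triples of
integers with $b_tc_t\ne0$ for all $t$. It is specified by one period,
whose length we denote by $r$. We associate to it the series
$$F(z)=\sum_{n\ge1}f_nz^n=\sum_{t\ge0}
\left(a_tz^{5^t}+b_tz^{2\cdot5^t}+c_tz^{3\cdot5^t}\right)$$
and the Hankel determinants
$$h_n(F)=\det(f_{i+j+1})_{0\le i,j<n}\ ,\qquad h_0(F)=1\ .$$
The sequence $(f_n)$ is $5$-automatic. For every integer $q\ge2$, so is the
sequence of digits of $F(1/q)$ in base $q$, see \cite{Lehr}. An automaton
for these digits is easily written down. Indeed, for large $n$, a non-zero
term $f_nq^{-n}$ produces a block of bounded length ending at position $n$.
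The digits between two blocks are all $0$ or all $q-1$, according to the
sign of the next non-zero term. The numbers $F(1/q)$ are transcendental,
see Section \ref{subsecexp}.

The {\it irrationality exponent} $\mu(\xi)$ of an irrational number $\xi$ is
the supremum of all $\mu$ such that $|\xi-u/v|<v^{-\mu}$ for infinitely
many fractions $u/v$. It is at least $2$.

\subsection{Undecidability}

\begin{thm}\label{thmmain}
There is an algorithm which transforms a Turing machine $\mathcal M$ into a
datum with the following properties.

(i) If $\mathcal M$ does not halt on the empty input, then $h_n(F)\ne0$ for
all $n$, and $\mu(F(1/q))=2$ for all integers $q\ge2$.

(ii) If $\mathcal M$ halts on the empty input, then $h_n(F)=0$ for some $n$,
and $\mu(F(1/q))>2$ for all integers $q\ge2$.
\end{thm}

\begin{cor}\label{corundec}
Fix $q\ge2$. Each of the following questions about a given finite
automaton is undecidable.

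(i) Does the real number whose digits in base $q$ it generates have
irrationality exponent $2$? This remains undecidable if the number is known
to be transcendental.

(ii) Are all Hankel determinants of the integer sequence $(f_n)$ it
generates non-zero?

(iii) Does the continued fraction of $\sum f_nx^{-n}\in\Q((1/x))$ have
partial quotients of bounded degree?
\end{cor}

\begin{cor}\label{corgap}
Fix $q\ge2$. No algorithm computes from a datum a rational number
$\epsilon>0$ such that $\mu(F(1/q))$ lies outside the open interval
$(2,2+\epsilon)$.
\end{cor}

\begin{rem}
Apply Theorem \ref{thmmain} to a machine searching for a contradiction in
ZFC. This gives a specific automaton generating the binary digits of a
number which has irrationality exponent $2$ if and only if ZFC is
consistent.
\end{rem}

\begin{rem}
The leading $5^n\times5^n$ submatrices of $(f_{i+j+1})$ form a convergent
recurrence matrix in base $5$, in the terminology of \cite{Ba}. By
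Corollary \ref{corundec}, one cannot decide whether its limit matrix has an
$LU$ decomposition. For arbitrary recurrence matrices, whose entries may
be unbounded, this already follows from undecidability results on regular
sequences, see \cite{KS}. The point here is that the matrix is Hankel and
has finitely many distinct entries.
\end{rem}

\subsection{A criterion}

A {\it run} of a datum is a finite sequence $W_s,W_{s-1},\dots,W_t$ in
$\mathbb P^1(\Q)$, with arbitrary integers $s\ge t$, such that
$W_s=\infty$ and
$$W_j=w_j-\frac{c_j^2}{W_{j+1}}\ ,\qquad
w_j\in\left\{a_j,\ a_j-\frac{b_j^2}{c_j}\right\}\qquad(t\le j<s)\ .$$

\begin{thm}\label{thmcriterion}
For a datum and an integer $q\ge2$, the following are equivalent.

(i) No run contains $0$.

(ii) We have $h_n(F)\ne0$ for all $n$.

(iii) We have $\mu(F(1/q))=2$.

\noindent
More precisely, $h_n(F)=0$ implies $\mu(F(1/q))\ge 10n/(5n-2)$.
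\end{thm}

\section{Hankel determinants}\label{sectHankel}

\subsection{The recursion}

For $G=\sum_{n\ge1}g_nz^n$ we write
$$h_n=\det(g_{i+j+1})_{0\le i,j<n}\ ,\quad
h'_n=\det(g_{i+j+2})_{0\le i,j<n}\ ,\quad
\hat h_n=\det(g_{i+j+1})_{1\le i,j<n}\ ,$$
with $h_0=h'_0=\hat h_1=1$ and $\hat h_0=0$. Thus $\hat h_n$ is the
coefficient of $g_1$ in $h_n$.

\begin{prop}\label{proprec}
Let $\tilde G=az+bz^2+cz^3+G(z^5)$ with $c\ne0$, and put $a^*=a-b^2/c$.
Up to signs which depend only on $m$, we have
$$\begin{array}{|c|l|l|}
\hline
m&h_m(\tilde G)&h'_m(\tilde G)\\
\hline
5n&h_n^5&h_n^4\,h'_n\\
5n+1&(h'_n)^2\,h_n^2\,(ah_n-c^2\hat h_n)&b\,h_n^2\,(h'_n)^3\\
5n+2&c\,(h'_n)^4\,(a^*h_n-c^2\hat h_n)&c^2\,(h'_n)^5\\
5n+3&c\,(h'_n)^4\,(a^*h_{n+1}-c^2\hat h_{n+1})&b\,h_{n+1}^2\,(h'_n)^3\\
5n+4&(h'_n)^2\,h_{n+1}^2\,(ah_{n+1}-c^2\hat h_{n+1})&h_{n+1}^4\,h'_n\\
\hline
\end{array}$$
where the determinants in the table are those of $G$.
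\end{prop}

\noindent
{\bf Proof} Sort the indices $0,\dots,m-1$ into classes modulo $5$. Each
class has $n$ or $n+1$ elements. In the matrix of $h_m(\tilde G)$, the
coefficients of $G$ form blocks $(g_{i+j+1})$ linking class $0$ with class
$4$, class $1$ with class $3$, and class $2$ with itself. The entries
$a,b,c$ occur only in rows and columns of index $0,1,2$.

Let $(I,I')$ be the pair of classes $(0,4)$ or $(1,3)$. If $|I|=|I'|$, the
rows in $I'$ vanish outside the columns in $I$, and symmetrically. Laplace
expansion then removes both classes and gives a factor $\pm h_{|I|}^2$.
Otherwise $|I|=n+1$ and $|I'|=n$. Let $I^-$ be $I$ without its first
element. The rows in $I^-$ vanish outside the columns in $I'$, and
symmetrically. We can remove $I^-$ and $I'$, at the cost of a factor
$\pm(h'_n)^2$.

Let $H$ be the block of class $2$, of size $l\in\{n,n+1\}$, and let $e$ be
the first basis vector. What remains is $H$ if $m=5n$. It is
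$$\begin{pmatrix}a&ce^T\\ ce&H\end{pmatrix}\ \hbox{ if }m\equiv1,4\ ,
\qquad
\begin{pmatrix}a&b&ce^T\\ b&c&0\\ ce&0&H\end{pmatrix}\ \hbox{ if }
m\equiv2,3\pmod 5\ .$$
These two matrices have determinants $ah_l-c^2\hat h_l$ and
$c(a^*h_l-c^2\hat h_l)$.

For $h'_m(\tilde G)$, the same elimination applies to the pairs $(0,3)$
and $(1,2)$. Class $4$ is linked only with itself and contributes $h'_n$.
The remaining factor is $1$ if $m\equiv0,4$, it is $b$ if $m\equiv 1,3$,
and it is $\det\left(\begin{smallmatrix}b&c\\c&0\end{smallmatrix}\right)$
if $m\equiv2\pmod5$.\hfill$\Box$

\subsection{Proof of Theorem \ref{thmcriterion}}\label{subsecexp}

We use the following special case of \cite[Theorem 4.1]{BHWY}.

\begin{thm}[Bugeaud, Han, Wen, Yao]\label{thmBHWY}
Let $f=\sum_{j\ge0}\phi_jz^j\in\Z[[z]]$ converge in the unit disc and satisfy
$f(z)=A(z)+z^ef(z^d)$, with $A\in\Z[z]$, $e\ge0$ and $d\ge2$. Suppose that
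$\det(\phi_{i+j})_{0\le i,j<n}\ne0$ for all $n$ in an increasing sequence
$(n_l)$ with $\limsup n_{l+1}/n_l=\rho<\infty$. Then, for every integer
$q\ge 2$, the number $f(1/q)$ is transcendental and
$\mu(f(1/q))\le(1+\rho)\rho^2$.
\end{thm}

Let $F_t$ be the series of the shifted datum, so that $F_0=F$,
$F_{t+r}=F_t$ and
$$F_t(z)=a_tz+b_tz^2+c_tz^3+F_{t+1}(z^5)\ .$$
The first line of Proposition \ref{proprec} gives
\begin{equation}\label{eqscale}
h_{5^tn}(F)=\pm h_n(F_t)^{5^t}\qquad(t\ge0)\ .
\end{equation}
Theorem \ref{thmBHWY} applies to $f=F/z$, with $d=5^r$ and $e=d-1$. One of
$h_1(F)=a_0$ and $h_2(F)=a_0c_0-b_0^2$ is non-zero. By (\ref{eqscale}) we
can therefore take $\rho=5^r$, and $F(1/q)$ is always transcendental.

\medskip\noindent
{\bf Equivalence of (i) and (ii)} By (\ref{eqscale}) and periodicity, (ii)
holds if and only if $h_n(F_t)\ne0$ for all $n$ and $t$. Put
$V_n=h_n/\hat h_n\in\mathbb P^1(\Q)$. We obtain $\hat h_m(\tilde G)$ from
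the table as the coefficient of $a$. Hence, as long as the determinants
$h$ and $h'$ of $F_{t+1}$ occurring in the table are non-zero, we have
\begin{equation}\label{eqV}
V_{5n}(F_t)=\infty\ ,\qquad
V_{5n+j}(F_t)=w-\frac{c_t^2}{V_l(F_{t+1})}\quad(1\le j\le4)\ .
\end{equation}
Here $w=a_t$ for $j=1,4$ and $w=a_t-b_t^2/c_t$ for $j=2,3$, while $l=n$ for
$j=1,2$ and $l=n+1$ for $j=3,4$. Under the same assumption,
$h'_m(F_t)\ne0$ and $h_{5n}(F_t)\neq0$, and $h_{5n+j}(F_t)$ vanishes exactly
when the right side of (\ref{eqV}) does.

For $m\ge1$, line $m$ of the table involves only indices smaller than $m$.
Suppose (i). Induction on $m$, for all $t$ at once, shows that
$h_m(F_t)h'_m(F_t)\ne0$ and that $V_m(F_t)$ is the last term $W_t$ of a run.
Conversely, suppose (ii). By induction all $h'_m(F_t)$ are non-zero, so that
(\ref{eqV}) always holds. Since $V_0=\infty$, the cases $j=1,2$ show that
every term $W_t$ of a run equals some $V_m(F_t)$. It is thus non-zero.

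\medskip\noindent
{\bf Equivalence of (ii) and (iii)} If (ii) holds, Theorem \ref{thmBHWY} with
$\rho=1$ gives (iii). Suppose that $h_n(F)=0$. There are then
$P,Q\in\Z[z]$ of degree less than $n$, with $Q\ne0$ and $QF-P=O(z^{2n})$.
If $t$ is a positive multiple of $r$, then $F(z)-F(z^{5^t})$ is an integral
polynomial of degree $3\cdot5^{t-1}$. Put $\delta=5^t(n-2/5)$ and
$Q_t(x)=x^\delta Q(x^{-5^t})\in\Z[x]$. We get a polynomial $P_t\in\Z[x]$ with
\begin{equation}\label{eqapprox}
Q_t(x)F(1/x)-P_t(x)=x^\delta\,(QF-P)(x^{-5^t})\ .
\end{equation}
For large $t$, evaluation at $x=q$ gives
$$0<|Q_t(q)|\ll q^{5^t(n-2/5)}\ ,\qquad
|Q_t(q)F(1/q)-P_t(q)|\ll q^{-5^t(n+2/5)}\ .$$
Since $F(1/q)$ is irrational, its exponent is at least
$1+\frac{n+2/5}{n-2/5}=\frac{10n}{5n-2}$.\hfill$\Box$

\section{An orbit problem}\label{sectorbit}

Matrices act on $\mathbb P^1(\Q)$ by M\"obius maps. From Section
\ref{subsecmaps} on, and in the next statement, $|\cdot|$ denotes the
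$p$-adic absolute value, with $|\infty|=\infty$.

\begin{prop}\label{proporbit}
From a Turing machine $\mathcal M$ one can compute a prime $p$, a finite set
$S\subset\SL$ and an integer $R\ge1$ with the following properties. Put
$B_0=\{|z|<1/R\}$, $B_\infty=\{|z|>R\}$ and $B=B_0\cup B_\infty$.

(a) We have $g(\infty)\ne0$ for all $g\in S$.

(b) If $\mathcal M$ halts, some product of elements of $S$ maps $0$ to
$\infty$.

(c) If $\mathcal M$ does not halt, no non-empty product of elements of $S$
maps a point of $B$ into $B$.
\end{prop}

Some maps of $S$ will write the $p$-adic digits of a number, one map will
invert this number, and others will read the digits of the inverse. The
inversion compares each row of a computation with the preceding rows.

\subsection{Checking a computation by inverting a polynomial}

We may suppose that the tape of $\mathcal M$ is infinite in one direction.
A {\it tableau of width $w$} is a word $\#C_0\#C_1\cdots\#C_h\,*$, where the
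$C_i$ are the successive configurations of a halting computation on the
empty input, each written with $w-1$ letters. We colour the letters of the
row $\#C_i$ by $i$ modulo $3$, and the final star by $h+1$ modulo $3$. Let
$T$ be the coloured alphabet and $T_*\subset T$ the set of the three stars.
Let $o\notin T$ be a void letter.

The {\it $w$-lift} of a word $\alpha_0\cdots\alpha_m$ over $T$ is the word of
triples $(\alpha_j,\alpha_{j-w},\alpha_{j-2w})$, $0\le j\le m$, where
$\alpha_j=o$ for $j<0$. A triple is {\it admissible} if it has one of the
forms $(\alpha,o,o)$, $(\alpha,\beta,o)$, $(\alpha,\beta,\gamma)$, with
letters in $T$ whose colours decrease by $1$ from left to right.

There is a finite automaton reading admissible triples which, for every
$w\ge1$, accepts the $w$-lift of a word exactly when this word is a tableau
of width $w$. It checks that the second component is void precisely along the
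first row, and that this row is initial. After that it checks that each
$\#$ or $*$ in the first component faces a $\#$ in the second and conversely,
and that each row is the successor of the row facing it. It also checks the
colours, and that the star follows a halting row. We arrange that there is
only one final state, that no edge leaves it, and that an edge enters it
exactly when its first component is a star.

Put $\kappa=\mathrm{card}\,T$ and $K=10^{2\kappa}$. Let $\nu$ be a bijection
from $T$ onto $\{10^{\kappa+1},\dots,10^{2\kappa}\}$, and put $\nu(o)=0$. An
edge reading $(\alpha,\beta,\gamma)$ receives the integer label
$-\nu(\alpha)+2\nu(\beta)-\nu(\gamma)$. We put an automaton for the words
$0\cdots0\,({-1})\,0\cdots0$ in front of this one. The result is a graph with
integer labels and vertices $1,\dots,k$, where $1$ is initial and $k$ is
final.

To a path starting at $1$, with labels $s_1,\dots,s_l$, we associate
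$$P(X)=1+s_1X+\dots+s_lX^l\ ,\qquad 1/P(X)=1+\sum_{i\ge1}t_iX^i\ .$$
We set $C=100K^2$ and
$$E=\nu\big((T\setminus T_*)\cup\{o\}\big)+\{0,1\}\ ,\qquad
E_*=\nu(T_*)+\{0,1\}\ .$$

\begin{prop}\label{propdigits}
(i) If $\mathcal M$ halts, some path from $1$ to $k$ has
$t_1,\dots,t_{l-1}\in E$ and $t_l\in E_*$.

(ii) If $\mathcal M$ does not halt, every path from $1$ is of one of two
kinds. Either $t_1,\dots,t_l\in E$ and the path does not end at $k$. Or the
first $t_i$ outside $E$ has $i\le l$, lies in $[-C,C]$, and is not in $E_*$.
\end{prop}

\noindent
{\bf Proof} If the path reads no triple, then $P=1$ or $P=1-X^w$. All $t_i$
lie in $\{0,1\}\subset E$, and the path is of the first kind.

Otherwise it reads triples $(\alpha_j,\beta_j,\gamma_j)$, $0\le j\le m$, with
labels $d_j$. We have $P=u+X^nD$, where $u=1-X^w$, $n>w\ge1$,
$D=\sum d_jX^j$ and $l=n+m$. Write $-D/u^2=\sum\eta_jX^j$, with $\eta_j=0$
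for $j<0$. The $\eta_j$ are multiples of $10$, and
\begin{equation}\label{eqeta}
\eta_j-2\eta_{j-w}+\eta_{j-2w}=\nu(\alpha_j)-2\nu(\beta_j)+\nu(\gamma_j)
\qquad(0\le j\le m)\ .
\end{equation}
The expansion $1/P=1/u-X^nD/u^2+X^{2n}D^2/u^3-\cdots$ shows that the numbers
$$t_i\ \ (i<n)\ ,\qquad t_{n+j}-\eta_j\ \ (0\le j<n)\ ,\qquad
t_{2n}-\eta_n-d_0^2$$
all belong to $\{0,1\}$.

For (i), take the $w$-lift of a tableau $\alpha_0\cdots\alpha_m$ of width $w$
and choose $n>\max(w,m)$. Then $\eta_j=\nu(\alpha_j)$ for $j\le m$, and (i)
follows.

For (ii), let $j\le m$ and suppose that $t_i\in E$ for $1\le i<n+j$. We claim
that $t_{n+j}\in[-C,C]$ and that, if $t_{n+j}\in E\cup E_*$, then
$$j<n\ ,\qquad\eta_j=\nu(\alpha_j)\ ,\qquad
(\beta_j,\gamma_j)=(\alpha_{j-w},\alpha_{j-2w})\ .$$
We argue by induction on $j$, and put $\beta=\alpha_{j-w}$,
$\gamma=\alpha_{j-2w}$. The claim for smaller indices gives $j\le n$,
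$\eta_{j-w}=\nu(\beta)$ and $\eta_{j-2w}=\nu(\gamma)$. It also shows that
$(\beta,\gamma)$ is $(o,o)$ or the beginning of an admissible triple.

By (\ref{eqeta}), $\eta_j\in[-7K,7K]$. The label $d_0$ is a non-zero multiple
of $10^{\kappa+1}$, and $100K\le d_0^2\le16K^2$. Hence $t_{n+j}\in[-C,C]$.
If $j=n$, then $t_{n+j}\ge93K$, which is too large for $E\cup E_*$.

Suppose now that $t_{n+j}\in E\cup E_*$. Then $j<n$ and $\eta_j=\nu(\alpha)$
for some $\alpha\in T\cup\{o\}$. The codes of the letters are distinct
powers of $10$, so (\ref{eqeta}) implies the identity
$$\alpha-2\beta+\gamma=\alpha_j-2\beta_j+\gamma_j$$
between formal sums of letters, where $o$ counts as zero. Comparing the
negative terms gives $\beta=\beta_j$. If $\beta=o$, then
$\gamma=\gamma_j=o$ and $\alpha=\alpha_j$. If $\beta\ne o$, then $\gamma$ is
void or has a colour different from that of $\alpha_j$. The identity
$\alpha+\gamma=\alpha_j+\gamma_j$ then forces $\alpha=\alpha_j$ and
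$\gamma=\gamma_j$. This proves the claim.

If $t_1,\dots,t_l\in E$, the claim shows that $\alpha_m$ is not a star, so the
path does not end at $k$. Otherwise let $t_{n+j}$ be the first term outside
$E$. If it were in $E_*$, then $\alpha_j$ would be a star and the path would
read an accepted $w$-lift. This would give a tableau, although $\mathcal M$
does not halt.\hfill$\Box$

\subsection{Proof of Proposition \ref{proporbit}}\label{subsecmaps}

Choose a prime $p>2C+k+3$ and put
$$N=p^4\ ,\quad\lambda=(1+p)^2\ ,\quad
\theta_i=i/p^2\ \ (1\le i\le k+1)\ ,\quad\rho_j=j/p\ \ (1\le j\le 3)\ .$$
We use two coordinates $x$ and $y=-1/x$ on the projective line. The set $S$
consists of the following maps.
$$\begin{array}{lll}
\hbox{(W1)}&x\mapsto\theta_i+N(s+x-\theta_{i'})&
\hbox{for each edge $i\to i'$, of label $s$},\\[2pt]
\hbox{(W2)}&x\mapsto\theta_k+N(d+x-\theta_k)&\hbox{for }0\le d<N,\\
&x\mapsto\theta_k+N(x-\theta_{k+1}),\\[2pt]
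\hbox{(I)}&x\mapsto y=\rho_1+1-(1+x-\theta_1)^{-1},\\[2pt]
\hbox{(R1)}&y\mapsto\rho_1+e+(y-\rho_1)/N&\hbox{for }e\in E,\\
&y\mapsto\rho_2+e+(y-\rho_1)/N&\hbox{for }e\in E_*,\\[2pt]
\hbox{(R2)}&y\mapsto\rho_2+d+\lambda^\varepsilon(y-\rho_2)/N&
\hbox{for }-N<d<N,\ \varepsilon\in\{0,1\},\\
&y\mapsto\rho_3+(y-\rho_2)/N.
\end{array}$$
Here $d$ is an integer. All these maps come from $\SL$, since $N$ and
$\lambda$ are squares.

Consider the discs $U_0=\{|x-\theta_{k+1}|<1\}$ and
$U_\infty=\{|y-\rho_3|<1\}$. Choose a rational M\"obius coordinate $z$ in
which the point $x=\theta_{k+1}$ is $0$ and the point $y=\rho_3$ is $\infty$.
Choose $R$ so large that $B_0\subset U_0$ and $B_\infty\subset U_\infty$.

\medskip\noindent
{\bf Proof of (b)} Take a path as in Proposition \ref{propdigits}(i). Starting
from $x=\theta_{k+1}$, the maps (W2) produce $x=\theta_k+N\beta$ for any
integer $\beta\ge0$ we like. Following the path backwards with (W1), we reach
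the point with
$$1+x-\theta_1=P(N)+N^{l+1}\beta\ .$$
The number $\lambda$ generates the group of units modulo $N^{l+1}$ which are
congruent to $1$ modulo $p$. We can thus choose $\beta$ such that the right
side is a power $\lambda^v$, $v\ge0$. The map (I) now gives
$$y=\rho_1-(t_1N+\dots+t_lN^l+N^{l+1}\beta')\ ,\qquad
\beta'\in\Z_p\cap\lambda^{-v}\Z[1/p]=\lambda^{-v}\Z\ .$$
The maps (R1) with $e=t_1,\dots,t_l$ lead to $y=\rho_2-N\beta'$.

The first family in (R2) replaces $\beta'$ by
$(\lambda^\varepsilon\beta'-d)/N$. We use it $v$ times with $\varepsilon=1$
and $d\equiv\lambda\beta'\pmod N$, which makes $\beta'$ an integer. We then
use it with $\varepsilon=0$ to remove the digits of this integer in base $N$.
This brings us to $y=\rho_2$, and the last map sends this point to
$y=\rho_3$.

\medskip\noindent
{\bf Proof of (a) and (c)} Let $\mathcal X$ be the union of the following
three sets.

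$\mathcal X_W$ consists of the points
$x=\theta_i+s_1N+\dots+s_lN^l+N^{l+1}\beta$. Here $s_1,\dots,s_l$ are the
labels of a possibly empty path starting at a vertex $i$, and
$|\beta|\le p^2$, with equality unless the path ends at $k$.

$\mathcal X_R$ consists of the points
$y=\rho_1-(e_1N+\dots+e_lN^l+N^{l+1}\beta)$, where $l\ge0$ and $e_j\in E$.
Here either $|\beta|=p^2$, or $|\beta-e|=1$ for all $e\in E\cup E_*$.

$\mathcal X_D$ consists of the points with $|y|\ge p^2$ or $|y-\rho_1|=1$ or
$|y-\rho_2|=1$.

A point of $\mathcal X_W\cup U_0$ satisfies $|x-\theta_i|<1$ for a unique
$i$, which we call its {\it tag}. It has $|y|=p^{-2}$. The points of
$\mathcal X_R\cup\mathcal X_D\cup U_\infty$ have $|y|\ge p$ and $|x|\le1/p$,
and they have no tag. The set $\mathcal X$ is disjoint from
$U_0\cup U_\infty$. For (c) it is thus enough to show that each element of
$S$ maps $\mathcal X\cup U_0\cup U_\infty$ into $\mathcal X$, provided
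$\mathcal M$ does not halt.

(W1) If the point has tag $i'$, the map puts the edge in front of its path.
Otherwise $|s+x-\theta_{i'}|=p^2$, and the image lies in $\mathcal X_W$ with
the empty path at $i$.

(W2) The image lies in $\mathcal X_W$ with the empty path at $k$.

(I) If the point does not have tag $1$, then $|1+x-\theta_1|=p^2$, and the
image satisfies $|y-\rho_1|=1$. If it has tag $1$, then
$1+x-\theta_1=P(N)+N^{l+1}\beta$ is a $p$-adic unit, and the image is
$$y=\rho_1-(t_1N+\dots+t_lN^l+N^{l+1}\beta')\ .$$
We have $|\beta'|\le p^2$, with equality if $|\beta|=p^2$. We apply
Proposition \ref{propdigits}(ii). For a path of the first kind we have
$|\beta'|=p^2$, and the image is in $\mathcal X_R$. For a path of the second
kind, let $t_i$ be the first term outside $E$. The terms from $t_iN^i$ on add
up to $N^i\beta''$ with $\beta''\equiv t_i\pmod p$. Since $p>2C$, we have
$|\beta''-e|=1$ for all $e\in E\cup E_*$. The image is again in
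$\mathcal X_R$.

(R1) Consider a point of $\mathcal X_R$. If $l\ge1$ and $e=e_1$, the map
removes the first digit and the image is in $\mathcal X_R$. In the other
cases the image is at distance $1$ or $p^2$ from $\rho_1$ or $\rho_2$, so it
is in $\mathcal X_D$. All points outside $\mathcal X_R$ under consideration
have $|y-\rho_1|\ge1$, and their images have $|y|\ge p^4$.

(R2) All points under consideration have $|y-\rho_2|\ge1$, and their images
have $|y|\ge p^4$.

This proves (c). The hypothesis on $\mathcal M$ was used only for points with
tag $1$. Hence $S$ always maps $U_\infty$ into $\mathcal X$, which proves
(a).\hfill$\Box$

\section{Circuits}\label{sectcircuits}

A {\it circuit} is a finite sequence of {\it gates} and {\it wires}. A wire
is any element of $\SL$. A gate is a unipotent element $P\ne1$ of $\SL$, and
its {\it pole} is its unique fixed point in $\mathbb P^1(\Q)$.

Points of $\mathbb P^1(\Q)$ travel through the circuit. A wire $g$ moves $z$
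to $g(z)$. At a gate $P$, the point {\it collides} if it is equal to the pole.
Otherwise it may go on as $z$ or as $P(z)$. A {\it route} is a choice between
these two options at every gate. In addition, every gate {\it emits} its pole,
which starts travelling at the next element of the circuit.

A circuit is {\it safe} if, in its infinite periodic repetition, no emitted
point can ever collide. We shall see in Section \ref{sectproof} that the
trajectories of emitted points are the runs of a datum.

All constructions in this section are effective. They only require choosing
parameters outside explicit finite sets, or with explicitly large absolute
value.

\subsection{One affine map}

\begin{prop}\label{propone}
There is a finite set $Z\subset\Q$, containing $0$ and $\pm1$, with the
following property. Let $\gamma(z)=a^2z+b$, with $a\in\Q\setminus Z$ and
$b\in\Q$, and let $R\ge1$. There are a circuit of three gates $P_1,P_2,P_3$
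with $P_3P_2P_1=\gamma$, and a bound $R'$, such that:

(i) points entering with $|z|\le R$ and emitted points do not collide;

(ii) they leave with $R<|z|\le R'$, except for entering points which use
none or all of the gates.
\end{prop}

\noindent
{\bf Proof} We start with the gates
$$P_1=\begin{pmatrix}1&2\\0&1\end{pmatrix},\quad
P_2=\begin{pmatrix}1&0\\-2&1\end{pmatrix},\quad
P_3=\begin{pmatrix}3&2\\-2&-1\end{pmatrix}.$$
Their poles are $\infty,0,-1$, and $P_3P_2P_1=-1$. Since
$P_2(\infty)=-1/2$, emitted points do not collide. None of the six products
along the other non-trivial routes is scalar.

Hence all but finitely many $\xi\in\Q$ have the following properties. A point
entering at $\xi$ does not collide, none of the six products fixes $\xi$,
and no emitted point leaves at $\xi$. Choose such a $\xi$, and choose a
rational $\eta$ different from $\xi$ and from all the exit positions just
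considered. Conjugate so that $\xi=0$ and $\eta=\infty$. We obtain:

\smallskip
$(*)$ The point entering at $0$ and the emitted points do not collide. They
leave in $\Q^*$, except for the entering point on the two routes which use
none or all of the gates.
\smallskip

We now vary the gates without moving their poles. Write
$P_iv=v+u_i\det(v_i,v)v_i$, where the vector $v_i$ spans the pole. We solve
$P_3P_2P_1=\Delta$ for $\Delta=\mathrm{diag}(a,1/a)$. The equation
$\det(v_3,P_2v_1)=\det(v_3,\Delta v_1)$ is linear in $u_2$, with non-zero
coefficient, and determines $u_2$. The vector $\Delta v_1-P_2v_1$ is then a
multiple of $v_3$. Therefore $P_3P_2v_1=\Delta v_1$ determines $u_3$, provided
$\det(v_3,\Delta v_1)\ne0$. Finally $(P_3P_2)^{-1}\Delta$ fixes $v_1$, which
determines $u_1$.

The $u_i$ are thus rational functions of $a$. They are regular at $a=-1$,
where they give the original gates. Property $(*)$ and $u_1u_2u_3\ne0$ amount
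to finitely many inequations which hold at $a=-1$. They hold therefore for all
$a$ outside a finite set $Z$, to which we add $0$ and $\pm1$.

Fix $a\notin Z$. By continuity, $(*)$ extends to all points entering in a small
$p$-adic disc around $0$, with exit positions whose absolute values are
bounded above and bounded away from $0$. Let $z_0$ be the finite fixed point
of $\gamma$. Conjugation by $z\mapsto z_0+\omega z$, with $|\omega|$ large,
gives the required circuit.\hfill$\Box$

\subsection{A choice between affine maps}

\begin{prop}\label{propchoice}
Let $\alpha_i(z)=a_i^2z+b_i$, $1\le i\le n$, with $a_i\in\Q\setminus Z$ and
$b_i\in\Q$, and let $R\ge1$. There is a circuit whose wires are translations
and whose last element is a gate $z\mapsto z+u$, such that:

(i) each $\alpha_i$ is the map defined by some route;

(ii) points entering with $|z|\le R$ and emitted points do not collide;

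(iii) a point entering at $z$ with $|z|\le R$ leaves at one of the
$\alpha_i(z)$ or with absolute value larger than $R$, and emitted points
leave with absolute value larger than $R$.

\noindent
Any $u\in\Q$ of sufficiently large absolute value can be used, the rest of
the circuit being independent of $u$.
\end{prop}

\noindent
{\bf Proof} Put $\gamma_i=\alpha_i+\Theta$, with $\Theta\in\Q$. For
$I\subset\{1,\dots,n\}$, let $\gamma_I$ and $\alpha_I$ be the compositions of
the maps with indices in $I$, applied in increasing order. We have
$$\gamma_I(z)-\Theta=\alpha_I(z)+\sigma_I\Theta\ ,$$
where $\sigma_\emptyset=-1$ and $\sigma_I=0$ for a singleton $I$. For larger
$I$, the number $\sigma_I$ is a non-empty sum of non-zero rational squares,
so it is not zero. Choose $|\Theta|$ so large that
$|\gamma_I(z)-\Theta|>R$ whenever $|z|\le R$ and $I$ is not a singleton. Then
choose $R_1\ge R$ such that $|\gamma_I(z)-\Theta|>R$ for all $I$ whenever
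$|z|>R_1$.

The circuit consists of the triples of gates given by Proposition
\ref{propone} for $\gamma_1,\dots,\gamma_n$, followed by the wire
$z\mapsto z-\Theta$ and the gate $z\mapsto z+u$. The triples are built in
turn. The $i$-th one is built for a radius $R_i\ge R_1$ which bounds all
points that can arrive at it, whether they entered with $|z|\le R$ or were
emitted earlier. Such a radius exists by Proposition \ref{propone}(ii). None
of these points collides in a triple, and they arrive at the last gate with
bounded absolute value, hence not at its pole $\infty$.

An entering point which uses none or all of the gates of each triple arrives
at the last gate at $\gamma_I(z)-\Theta$. This is $\alpha_i(z)$ if $I=\{i\}$,
and has absolute value larger than $R$ otherwise. For any other point,
consider the last triple which emitted it or which it used only in part. It
leaves this triple with absolute value larger than $R_1$. It then undergoes
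some $\gamma_I$ and the wire, and arrives with absolute value larger than $R$.

If $|u|$ is large, every point which uses the last gate leaves with absolute
value larger than $R$. The last gate itself emits $\infty$.\hfill$\Box$

\subsection{The circuit of a Turing machine}

\begin{prop}\label{propcircuit}
From a Turing machine $\mathcal M$ one can compute a circuit which is safe if
and only if $\mathcal M$ does not halt. In its periodic repetition, no emitted
point collides at the very next gate. Its last element is a gate
$1/z\mapsto1/z+u$, where any $u\in\Q$ of sufficiently large absolute value can
be used.
\end{prop}

\noindent
{\bf Proof} Take $p$, $R$ and $S=\{g_1,\dots,g_n\}$ from Proposition
\ref{proporbit}. By (a), each $g_i$ is the product of a lower unipotent and
an upper triangular matrix of $\SL$. Thus $g_i=\beta_i\alpha_i$, where
$\alpha_i$ is affine with square slope and $\beta_i$ is a translation in the
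coordinate $1/z$. We can choose $L\ge R$ such that, for all $i$,
$$\begin{array}{lcl}
|z|\le R\hbox{ and }|g_i(z)|\ge1/R&\Longrightarrow&
1/L\le|\alpha_i(z)|\le L\ ,\\
|z|\ge L&\Longrightarrow&\alpha_i^{-1}(z)\in B_\infty\ ,\\
|z|\le1/L&\Longrightarrow&\beta_i(z)\in B_0\ .
\end{array}$$
Let $\Lambda$ be an even power of $1/p$ with $|\Lambda|\ge L^2$, and put
$R_1=L|\Lambda|^n$.

The circuit has two halves. The first is given by Proposition
\ref{propchoice} for the maps $z\mapsto\Lambda^i\alpha_i(z)$ and the radius
$R_1$. The second is given by the same proposition in the coordinate $1/z$,
for the maps $z\mapsto\beta_j(\Lambda^{-j}z)$ and the radius $R$. These are
affine in $1/z$, with slopes $\Lambda^j$. For $|\Lambda|$ large, all slopes
are squares of numbers outside $Z$.

The last gate of the first half emits $\infty$, and that of the second half
emits $0$. By Proposition \ref{propchoice}(ii), neither point collides in the
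next half. Together with the same assertion inside each half, this shows that
no emitted point collides at the very next gate.

Suppose that $\mathcal M$ halts. Choosing $j=i$ shows that every $g_i$ is the
map of a route. By (b), the emitted point $0$ either collides or can be
brought to $\infty$ after some periods. It can then stay at $\infty$ until it
collides in the first half, whose last gate has pole $\infty$. The circuit is
not safe.

Suppose that $\mathcal M$ does not halt. Let $\mathcal O$ be the set of images
of points of $B$ under non-empty products of elements of $S$. By (c),
$\mathcal O$ is disjoint from $B$. Put $\mathcal Y=B_0\cup\mathcal O$. We show
that points entering a period in $\mathcal Y$, and points emitted during the
period, do not collide and leave it in $\mathcal Y$. This implies safety.

Every $z\in\mathcal Y$ satisfies $|z|\le R$ and $g_i(z)\in\mathcal O$. Hence
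$1/L\le|\alpha_i(z)|\le L$. There is no collision in the first half, and the
points leave it at some $z'$ with
$$z'=\Lambda^i\alpha_i(z)\qquad\hbox{or}\qquad|z'|>R_1\ .$$
In both cases $|1/z'|\le1$, so there is no collision in the second half.
Points emitted there leave in $B_0$. The point $z'$ leaves in $B_0$ or at
$\beta_j(z'')$, where $z''=\Lambda^{-j}z'$. There are three cases.

If $z'=\Lambda^i\alpha_i(z)$ and $j=i$, then
$\beta_j(z'')=g_i(z)\in\mathcal O$.

If $z'=\Lambda^i\alpha_i(z)$ and $j>i$, then $|z''|\le1/L$ and
$\beta_j(z'')\in B_0$.

Otherwise $|z''|\ge L$, and
$\beta_j(z'')=g_j(\alpha_j^{-1}(z''))\in g_j(B_\infty)\subset\mathcal O$.
\hfill$\Box$

\section{From circuits to series}\label{sectproof}

\noindent
{\bf Proof of Theorem \ref{thmmain}} Take the circuit of Proposition
\ref{propcircuit}. Let $r$ be its number of gates, and let $g\in\SL$ be the
product of its wires. Repeat the circuit periodically in both directions, and
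remove the wires by conjugating the gates. We obtain gates
$$P_iv=v+u_i\det(v_i,v)v_i\qquad(i\in\Z)\ ,$$
with $v_{i+r}=g^{-1}v_i$ and $u_{i+r}=u_i\ne0$. The last gate of the circuit
is $P_r$. The numbers $d_i=\det(v_i,v_{i+1})$ are $r$-periodic. They are
non-zero, since no emitted point collides at the very next gate.

We first make every $u_id_{i-1}$ a square. Multiplying $v_i$ by $\omega$,
while keeping the gate $P_i$, divides $u_id_{i-1}$ by $\omega$. We rescale
$v_1,\dots,v_{r-1}$ in this order, together with their periodic copies, so
that $u_id_{i-1}=1$ for $1\le i<r$. The remaining number $u_rd_{r-1}$ is a
fixed non-zero multiple of the parameter $u$ of Proposition
\ref{propcircuit}. We choose $u$ such that it is a square.

We can now define rational numbers by
$$a_{-i}=\frac{\det(v_{i-1},v_{i+1})}{d_{i-1}d_i}\ ,\qquad
b_{-i}=\sqrt{\frac{u_i}{d_{i-1}}}\ ,\qquad c_{-i}=\frac1{d_{i-1}}\ .$$
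They are $r$-periodic, $b_{-i}c_{-i}\ne0$, and $b_{-i}^2/c_{-i}=u_i$. After
the gate $P_i$, we describe a point $v$ by the coordinate
$$W_{-i}(v)=\frac{\det(v_{i+1},v)}{d_i\,\det(v_i,v)}\ .$$
It equals $\infty$ at the pole of $P_i$ and $0$ at the pole of $P_{i+1}$.
The relation $d_{i-1}v_{i+1}=\det(v_{i-1},v_{i+1})v_i-d_iv_{i-1}$ and the
formula for $P_i$ give
$$W_{-i}(v)=a_{-i}-\frac{c_{-i}^2}{W_{-i+1}(v)}\ ,\qquad
W_{-i}(P_iv)=W_{-i}(v)-\frac{b_{-i}^2}{c_{-i}}\ .$$
Thus the trajectories of emitted points are exactly the runs of
$(a_t,b_t,c_t)$, up to their first zero, and a zero corresponds to a
collision.

Multiplying all $a_t,b_t,c_t$ by a common denominator multiplies all runs by
this number. We obtain a datum for which no run contains $0$ if and only if
the circuit is safe, that is, if and only if $\mathcal M$ does not halt.
Theorem \ref{thmcriterion} completes the proof.\hfill$\Box$

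\medskip\noindent
{\bf Proof of Corollary \ref{corundec}} Parts (i) and (ii) follow from Theorem
\ref{thmmain}, since the halting problem is undecidable and $F(1/q)$ is
transcendental. For (iii), it is classical that all partial quotients of
$F(1/x)$ after the zeroth have degree $1$ if no $h_n(F)$ vanishes. If
$h_n(F)=0$, then (\ref{eqapprox}) gives non-zero polynomials $Q_t$ of degree at
most $\delta$ with
$$Q_t(x)F(1/x)-P_t(x)=O\big(x^{-\delta-4\cdot5^{t-1}}\big)\ .$$
Since $F$ is not a rational function, the degrees of the partial quotients are
unbounded.\hfill$\Box$

\medskip\noindent
{\bf Proof of Corollary \ref{corgap}} Given such an $\epsilon$, choose an
integer $m\ge1$ with $(2+1/m)(1+1/m)^2<2+\epsilon$. Compute $h_n(F)$ for
$m\le n\le5^rm$. If one of these vanishes, the exponent exceeds $2$. Otherwise
(\ref{eqscale}) shows that $h_{5^{rt}n}(F)\ne0$ for all these $n$ and all
$t\ge0$. Theorem \ref{thmBHWY} then applies with $\rho\le1+1/m$. The exponent
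is smaller than $2+\epsilon$, and is thus equal to $2$. We could therefore
decide whether $\mu(F(1/q))=2$, contradicting Theorem
\ref{thmmain}.\hfill$\Box$

\begin{rem}
Our automata read indices in base $5$, because Proposition \ref{proprec} then
offers exactly two M\"obius maps at each step. We have not proved the analogous
results for $2$-automatic sequences. The paper also leaves open the case of the
infinite products studied in \cite{Bad} and \cite{Han}, and the question of
\cite{Ba} on recognising the units of the algebra of recurrence matrices.
\end{rem}

\end{document}
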